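# Ultra-slow decay of the diluted contact process down to the multicritical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on a $d$-dimensional lattice, $d\ge2$, whose bonds are diluted to the percolation threshold. Simulations indicate ultra-slow dynamics for all birth rates $\lambda$ above the multicritical value $\lambda_*$. Published proofs, however, require that even a one-dimensional chain be supercritical. We prove that for every $\Delta=\lambda-\lambda_*>0$ the density of active sites is at least $\exp[-C(\ln\ln t)^4/\Delta]$ at large times (with $\Delta$ replaced by $1$ if $\Delta>1$). Thus the dynamical exponent is infinite on the whole percolation line, arbitrarily close to the multicritical point. No scaling hypothesis or numerical input is used. The exponents at $\lambda_*$ itself are not determined.

## 1. Introduction

The contact process is the standard model of a transition into an absorbing state. Particles die at unit rate and create offspring on neighboring sites at a rate controlled by a parameter $\lambda$. On a clean lattice the transition is that of directed percolation. Quenched disorder changes it profoundly: rare regions produce a Griffiths phase [1], and power laws in $t$ are expected to give way to power laws in $\ln t$ [2,3].

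If bonds are removed with probability $p$, the active phase has two boundaries. The generic line (a), $\lambda=\lambda_c(p)$, runs through $p<p_c$, where $p_c$ is the percolation threshold. The percolation line (b) is the half-line $p=p_c$, $\lambda>\lambda_*$. Here $\lambda_*$ is the end point of line (a), the multicritical point.

Dahmen, Sittler and Hinrichsen [4] simulated the square lattice at and near this point. They found $\lambda_*=3.55(1)$ and activated scaling with tunneling exponent $\psi=0.57(4)$. They also warned that their data could be mistaken for a power law. Luzzatto, Barrera López and Kovács [5] have since obtained $\lambda_*=3.5585(20)$ and $\psi=0.698(8)$, in agreement with a strong-disorder renormalization study [6], and have also simulated three dimensions.

These results are numerical. The theory of line (b) by Vojta and Lee [7] takes as its input that large clusters are internally supercritical. To our knowledge, published proofs of this [8,9] require the rate per bond to exceed the critical rate of a chain. On the square lattice this means $\lambda\gtrsim6.60$, far from $\lambda_*$.

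The purpose of this paper is to prove ultra-slow decay for all $\lambda>\lambda_*$. Section 2 recalls the competing types of scaling. Section 3 states and proves the results, and Section 4 discusses their scope.

## 2. Conventional and activated scaling

### 2.1 Conventional scaling

At a conventional critical point the density $\rho(t)$ decays algebraically, and a system of size $n$ stays active for a time $n^z$. Griffiths phases also show algebraic decay. In both cases $\ln(1/\rho)$ is proportional to $\ln t$.

### 2.2 Activated scaling

Activated scaling means $\rho(t)\sim(\ln t)^{-\overline\delta}$ and lifetimes of order $\exp(n^\psi)$, so that $z=\infty$. Now $\ln(1/\rho)$ is proportional to $\ln\ln t$.

At $p=p_c$ in two dimensions, one inequality is elementary. A cluster of $s$ sites dies in each unit of time with probability at least $e^{-Cs}$, and the distribution of $s$ has a polynomially bounded tail [10]. Hence, for every $\lambda$,
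$$\rho(t)\le(\ln t)^{-c}.\tag{1}$$

### 2.3 The difficulty near the multicritical point

A lower bound on $\rho$ is harder. The definition of $\lambda_*$ only says that the process survives when slightly more bonds are kept. It does not exclude an interval of conventional scaling above $\lambda_*$ at $p=p_c$.

The usual route from survival to long lifetimes [11] relies on spatial symmetry, which a critical cluster lacks. So does the recent proof of supercritical sharpness for percolation [12]. We use only translations and reversal of time.

## 3. Rigorous results

### 3.1 Definition of the model

Each bond of $\mathbb Z^d$ is removed independently with probability $p$. Particles die at rate $1$ and infect along each remaining bond at rate $\lambda/2d$. Let $\rho(t)$ be the disorder-averaged density, starting from a full lattice, and put
$$\lambda_c(p)=\inf\{\lambda:\rho(\infty)>0\},\qquad\lambda_*=\lim_{p\uparrow p_c}\lambda_c(p).$$
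The limit exists by monotonicity. It is at least $1$, and it is finite because an infinite cluster contains a semi-infinite chain. Distances are measured in the maximum norm.

We use the graphical representation [13]. Each site has a time line carrying Poisson recovery marks, and each directed bond carries Poisson arrows. We write $z\to z'$ if a path leads forward in time from $z$ to $z'$ along arrows and unmarked segments. The process started from a set $A$ is $\xi_t^A$. Time reversal gives the duality
$$\mathbb P(\xi^A_t\cap B\ne\emptyset)=\mathbb P(\xi^B_t\cap A\ne\emptyset).$$

For $0\le\theta\le1$, let $\mathbb P_\theta$ have arrow rate $e^\theta\lambda/2d$ and mark rate $e^{-\theta}$. This is the contact process with birth rate $\lambda e^{2\theta}$, slowed down by $e^\theta$. On a given graph, put
$$\pi_t^\theta(x,y)=\mathbb P_\theta\big((x,0)\to(y,t)\big).$$
This is symmetric in $x,y$ and increasing in $\theta$. Rescaling time gives
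$$\pi_t^{\theta+\eta}\ge\pi_s^\theta\qquad\text{if }e^{-\eta}\le t/s\le e^\eta.\tag{2}$$

Besides the Harris inequality and the formulas of Russo and Mecke, we need two inequalities for disjoint occurrence, denoted by $\circ$:

- For arbitrary events, $\mathbb P(A\circ B)\le\mathbb P(A)\mathbb P(B)$ [14].
- For increasing events, $\mathbb P(\bigcup_vA_v\circ B_v)\le(\mathbb P\times\mathbb P)(\bigcup_vA_v\times B_v)$ [15].

As usual [16], these are applied after cutting time into short slots, so that arrows and unmarked segments become independent bonds. The slot length then tends to zero.

The constants $c,C>0$ depend only on $d$ and $\lambda$, never on the graph.

### 3.2 Statement of the results

**Theorem 1.** *For every $d\ge2$ there are $c,C,t_0>0$ with the following properties at $p=p_c$, $\lambda=\lambda_*+\Delta$, $0<\Delta\le1$.*

*(i) If $t\ge t_0$ and $\Delta\ge C(\ln\ln t)^4/\ln t$, then*
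$$\rho(t)\ge\exp\big[-C(\ln\ln t)^4/\Delta\big].\tag{3}$$

*(ii) Fix $\Delta$. With probability tending to $1$ as $n\to\infty$, an initially full lattice of $n^d$ sites is still active at time $\exp\big(\exp[c(\Delta\ln n)^{1/4}]\big)$.*

Larger $\Delta$ are covered by monotonicity. The main step is a statement about a single graph, with no randomness or symmetry assumed.

**Theorem 2.** *Fix $d$ and $\lambda$. There are $C_0,u_0$ such that the following holds. Let $u\ge u_0$, let $C_0(\ln u)^4/u\le\eta\le1$, and put*
$$L=\big\lceil\exp[C_0(\ln u)^4/\eta]\big\rceil.$$
*Let $G$ be any subgraph of a box of radius $L$. Suppose that $\pi^0_t(x_0,y_0)\ge e^{-(d+2)u}$ for some $t\le e^{2u}$ and some sites with $|x_0-y_0|\ge L$.*

*Then, under $\mathbb P_\eta$, the initially full process on $G$ survives until time $e^{u+1}$ with probability at least $1/2$.*

Section 3.3 supplies the hypothesis of Theorem 2 at the multicritical point. Sections 3.4–3.8 prove Theorem 2, and Section 3.9 combines the two.

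### 3.3 A finite-size criterion

This subsection is a simple version of Klein's multiscale analysis [17]. Take $\theta=0$. For the diluted box of radius $\ell$ around $x$, define
$$\phi_\ell(x)=\lambda\sum_{|z-x|=\ell}\int_0^\infty\pi_t(x,z)\,dt,$$
with paths confined to the box. This bounds the expected number of arrows by which the infection from $x$ leaves the box. Put $\kappa=d(d+2)+2$.

**Lemma 1.** *There is an $\ell_0$, uniform in $p$ and in $\lambda\le\lambda_*+1$, such that $\rho(\infty)=0$ whenever $\mathrm{Prob}[\phi_\ell(0)>1/2]\le\ell^{-\kappa}$ for some $\ell\ge\ell_0$.*

*Proof.* Call $x$ bad if $\phi_\ell(x)>1/2$. Let $\Lambda$ be the box of radius $\ell'=\ell^{d+2}$ around $0$, let $X$ be its set of bad sites, and let $m=\kappa(d+2)$.

Badness is independent for sites more than $2\ell$ apart. So $X$ is covered by $m$ boxes of radius $2\ell$, except with probability
$$(|\Lambda|\ell^{-\kappa})^{m+1}\le(\ell')^{-\kappa}.$$
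Assume that it is so covered.

Suppose $x\notin X$, and let $h(x)$ be a hitting probability or an expected occupation time for a target outside the $\ell$-box of $x$. Decomposing paths at their first exit from that box gives
$$h(x)\le\tfrac12\max_{|x'-x|=\ell+1}h(x').\tag{4}$$
In particular, the infection from $y$ ever reaches $X$ with probability at most $2^{-\lfloor\mathrm{dist}(y,X)/(\ell+1)\rfloor}$. These probabilities sum to at most $C\ell^d$.

Let $\chi$ be the largest expected time-integrated particle number for a process on $\Lambda\setminus X$ started from one site. The same decomposition gives $\chi\le e^{C\ell^d}+\chi/2$. Hence survival until $T=|\Lambda|\chi+1$ without reaching $X$ has probability at most $1/|\Lambda|$.

By duality, the initially full process on $\Lambda$ therefore has at most $C\ell^d$ expected particles at time $T$. Each site is then empty with probability at least $c$. By the Harris inequality, all sites are empty with probability at least $e^{-C\ell^d}$. So the mean extinction time $\tau$ of $\Lambda$ is at most $e^{C\ell^d}$.

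Some shell around $0$ of width $c\ell'$ lies in $\Lambda$ and misses $X$. Split paths where they first reach the middle of this shell, and iterate (4) from there. Every integral $\int\pi_t\,dt$ is at most $\tau$, so
$$\phi_{\ell'}(0)\le C|\Lambda|^2\tau^2\,2^{-c\ell'/\ell}\le e^{-\ell}.$$

The hypothesis thus passes from $\ell$ to $\ell'$. Along the resulting sequence of scales, $\phi$ tends to $0$ in probability. The infection from $0$ therefore dies out, and duality gives $\rho(\infty)=0$. ∎

For $\lambda>\lambda_*$ the process survives at every $p<p_c$, so the criterion fails there. A box has finitely many bond configurations, and for each of them $\phi$ is continuous in $\lambda$. Letting $p\uparrow p_c$ and then $\lambda\downarrow\lambda_*$ yields
$$\mathrm{Prob}[\phi_L(0)\ge1/2]\ge L^{-\kappa}\qquad\text{at }(p_c,\lambda_*),\text{ for all }L\ge\ell_0.\tag{5}$$

### 3.4 Well-connected pairs of sites

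From now on all graphs are finite subgraphs of $\mathbb Z^d$, and all values of $\theta$ lie in $[0,1]$. The next lemma turns an unlikely connection into a likely one over a somewhat shorter distance. It is a two-sided version of Menshikov's decomposition into sausages [18].

**Lemma 2.** *Suppose $\pi_t^\theta(x_0,y_0)\ge e^{-k}$ with $k\ge1$. Let $K\ge Ck/\eta$ and $|x_0-y_0|\ge4K$. Then there are sites $x,y$ and a time $s\le t$ with*
$$|x-y|\ge\frac{|x_0-y_0|}{2K},\qquad\pi_s^{\theta+\eta}(x,y)\ge\frac1{16K^2}.$$

*Proof.* Let $E=\{(x_0,0)\to(y_0,t)\}$. Choose $\theta'\in[\theta,\theta+\eta]$ at which $\frac d{d\theta}\ln\mathbb P(E)\le k/\eta$, and work at $\theta'$.

Let $B_s$ be the set of sites that lie, at time $s$, on a path realizing $E$. Let $Z=\{s:|B_s|=1\}$. Russo's formula reads
$$\frac d{d\theta}\ln\mathbb P(E)=\mathbb E\big[\#\{\text{pivotal arrows}\}+e^{-\theta'}|Z|\ \big|\ E\big].$$

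An arrow at time $s$ is an *exit* if $B_{s-}$ consists of its tail alone. It is an *entry* if $B_{s+}$ consists of its head alone. Deleting a non-pivotal exit leaves a configuration in $E$ with $s\in Z$. By Mecke's formula, the mean number of such exits given $E$ is at most $C\,\mathbb E[|Z|\mid E]$. The same holds for entries. Hence, given $E$, with probability at least $1/2$ there are at most $K$ exits and at most $K$ entries.

A *sausage* is a maximal interval $(s,s')$ on which $|B|\ge2$. It begins with an exit from some site $x$ to $x'$, and ends with an entry from some $y'$ to $y$. Put $U=\{x,x'\}$ and $\hat U=\{y,y'\}$. Let $\mathcal C$ be the event that $U\times\{s\}$ is connected to $\hat U\times\{s'\}$. Call the sausage *weak* if $\mathbb P(\mathcal C)<1/(4K^2)$.

Fix two such arrows, and condition on the configuration before $s$ and after $s'$. Suppose that $x$ is infected just before $s$, and that $y$ is connected to $(y_0,t)$ just after $s'$. Let $O$ be the set of the other sites infected just before $s$. Let $\hat O$ be the set of the other sites connected to $(y_0,t)$ just after $s'$.

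The two arrows are an exit and an entry precisely when $\mathcal C\cap\mathcal S$ occurs in the slab between them, where
$$\mathcal S=\{O\not\to\hat O\cup\hat U,\ \ U\not\to\hat O\}.$$
If they bound a sausage, Menger's theorem gives two disjoint paths realizing $\mathcal C$. Since $\mathcal S$ is witnessed by closed bonds alone, $(\mathcal C\cap\mathcal S)\circ\mathcal C$ then occurs. This has probability at most $\mathbb P(\mathcal C)\,\mathbb P(\mathcal C\cap\mathcal S)$.

On $\mathcal C\cap\mathcal S$, the numbers of earlier exits and of later entries are determined by the conditioning. We may therefore sum, by Mecke's formula, over pairs formed from one of the first $K$ exits and one of the last $K$ entries. There are at most $K^2$ such pairs. So, given $E$, one of them bounds a weak sausage with probability at most $1/4$.

Consequently, some configuration in $E$ has at most $K$ exits and no weak sausage. In it, $B$ moves from $x_0$ to $y_0$ through at most $K$ sausages and single arrows. One sausage thus has displacement at least $|x_0-y_0|/K$. One of the four pairs in its set $U\times\hat U$ satisfies the claim. ∎

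### 3.5 A sharp threshold in time

Make time periodic with integer period $S$, and fix a site $v$. Call an event *elastic* if it is unaffected by every continuous motion of the Poisson points with the following two properties:

- points touching a common time line do not pass each other;
- points touching the line of $v$ do not pass an integer time.

**Lemma 3.** *Let $A$ be increasing, elastic and invariant under integer time shifts. For $S$ sufficiently large, $P=\mathbb P_\theta(A)$ satisfies*
$$\frac{dP}{d\theta}\ge c\,\frac{\ln S}{\ln\ln S}\,P(1-P).$$

That symmetry forces a sharp threshold is due to Friedgut and Kalai [19]. It was used for the contact process in [20]. To treat continuous time we use the following theorem of Keevash, Lifshitz, Long and Minzer [21, Theorem 1.3].

On the $q$-biased cube with $q\le1/2$, expand $h$ in the orthonormal Fourier basis. Define
$$I_W(h)=[q(1-q)]^{-|W|}\sum_{W'\supseteq W}\hat h(W')^2.$$
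This is the mean square of the iterated difference of $h$ in the coordinates $W$. Let $T_a$ multiply the part of degree $j$ by $a^j$. Then
$$\|T_{1/5}h\|_4^4\le\|h\|_2^2\,\max_WI_W(h).\tag{6}$$

*Proof of Lemma 3.* Put $I=dP/d\theta$, and take any $K>\max\{1,I/(P(1-P))\}$. Let $\omega$ be the Poisson configuration. Let $a_j$ be the supremum, over sets $Y$ of at most $j$ points with distinct non-integer times, of the probability that adding $Y$ to $\omega$ changes $1_A$.

*Step 1: a lower bound on $a_j$.* This is the argument of Kahn, Kalai and Linial [22], with (6) as input. Let $f$ be Boolean with $q\sum_iI_i(f)\le K\,\mathrm{Var}f$. Put $r=\lceil2K\rceil$ and $\beta=\max_{1\le|W|\le r}I_W(f)$.

Let $g_i$ be the difference of $f$ in coordinate $i$, and let $h_i$ be its part of degree less than $r$. Applying (6) to $T_5h_i$ gives $\|h_i\|_4\le5^r\beta^{1/4}I_i(f)^{1/4}$. By Hölder's inequality,
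$$\|h_i\|_2^2\le\|h_i\|_4\|g_i\|_{4/3}\le5^r\beta^{1/4}I_i(f).$$
Splitting the variance at degree $r$ gives
$$\mathrm{Var}f\le(5^r\beta^{1/4}+1/r)\,q\sum_iI_i(f),$$
so $\beta\ge e^{-CK}$.

Now divide the space of Poisson points into small cells of equal intensity. Let $f$ be $1_A$ evaluated with one point at a fixed generic position in each nonempty cell. As the cells shrink, $\mathrm{Var}f\to P(1-P)$. Also $q\sum_iI_i(f)$ tends to the mean number of pivotal points, which is $I$. Finally, $I_W(f)\le8^{|W|}a_{|W|}+o(1)$. Therefore
$$a_r\ge e^{-CK}.\tag{7}$$

*Step 2: an upper bound on $a_j$.* Let $\iota(z)$ be the probability that adding the point $z$ changes $1_A$. Its integral against the intensity measure is $I$. By invariance, its integral over a unit time interval is $I/S$.

Take $Y$ with $j$ points, ordered in time, and take $0<\varepsilon<1$. If the $i$th point is at time $n+s$, with $n$ an integer and $0<s<1$, move it to
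$$n+(1-\varepsilon)s+\varepsilon\sigma_i.$$
Here the $\sigma_i$ are independent and uniform on $((i-1)/j,\,i/j)$. The new set $Y'$ has the same order and occupies the same unit intervals. Its points are uniform on disjoint intervals of length $\varepsilon/j$.

Let $Q$ be the set of possible points that share a time line with a point of $Y$ and lie within time $\varepsilon$ of it. Its intensity is at most $C_1j\varepsilon$.

If $\omega\cap Q=\emptyset$, elasticity gives $1_A(\omega\cup Y)=1_A(\omega\cup Y')$. Add the points of $Y'$ one at a time. On this event, Mecke's formula shows that the law of $\omega$ together with the first $i-1$ points has density at most $(Cj/\varepsilon)^{i-1}$ relative to the law of $\omega$. So this case contributes at most $j(Cj/\varepsilon)^jI/S$.

If $\omega\cap Q\ne\emptyset$, sum over a point $w$ of $\omega\cap Q$. By Mecke's formula this case contributes at most
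$$\int_Q\mathbb P\big[1_A(\omega\cup w\cup Y)\ne1_A(\omega\cup w)\big]\,dw\le2C_1j\varepsilon\,a_{j+1}.$$

For $j\le J$, the choice $\varepsilon=1/(4C_1J)$ yields
$$a_j\le(CJ)^{2J+1}I/S+\tfrac12a_{j+1}.$$
Iterating, $a_r\le2(CJ)^{2J+1}I/S+2^{r-J}$. Take $J$ to be a large enough multiple of $K$, and compare with (7). Since $I\le K$, we obtain $\ln S\le CK\ln(K+1)$. This proves the lemma. ∎

### 3.6 Growth of lifetimes

We now show that a small increase of $\theta$ greatly extends the time for which a site can stay active.

**Lemma 4.** *Let $\pi_s^\theta(v,v)\ge\delta$, where $s$ is sufficiently large and $0<\delta\le\min\{\eta,1/\ln s\}$. Put*
$$g=\frac{c\,\eta\ln s}{\ln(1/\delta)\,\ln\ln s}$$
*with $c$ sufficiently small. Then*
$$\int_0^D\pi_t^{\theta+\eta}(v,v)\,dt\ge\delta^{11}D\qquad\text{for }50s\le D\le se^g.$$

*Proof.* We may assume $e^g\ge50$, so that $\eta\ge1/\ln s$. Put $m=\lceil s\rceil$ and $m_0=\lceil\delta^4s\rceil$. We call the points $(v,i)$, $i\in\mathbb Z$, *integer points*.

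A *link* is a pair $z\to z'$ of space-time points with at least $m_0$ other integer points $w$ satisfying $z\to w\to z'$. An *$n$-chain* is a sequence $z_0\to\dots\to z_n$ of links such that $z_0$ and $z_n$ are integer points. Let $F(n,D)$ be the event that an $n$-chain of duration at most $D$ starts in $[0,D)$.

*Start.* At $\theta+\eta/2$, equation (2) gives $\pi_i(v,v)\ge\delta$ for $|i-m|\le\eta s/4$. Each such integer point lies on a path from $(v,0)$ to $(v,2m)$ with probability at least $\delta^2$. These two points therefore form a link with probability at least $\delta^2/2$. With $n_0=12$ and $D_0=24m$, we get $\mathbb P(F(n_0,D_0))\ge\delta^{25}$.

*Amplification.* With time of period $2D$, let $F^\circ$ be the event that an $n$-chain of duration at most $D$ exists anywhere. It satisfies the hypotheses of Lemma 3, and
$$\mathbb P(F(n,D))\le\mathbb P(F^\circ)\le2\,\mathbb P(F(n,D)).$$
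Hence, for $D\ge s$, increasing $\theta$ by
$$C\ln(1/\delta)\,\ln\ln s/\ln s\tag{8}$$
raises $\mathbb P(F(n,D))$ from $\delta^{25}$ to at least $1/4$.

*Doubling.* Put $J=\lceil2g\rceil$ and $a=\lceil n/J\rceil$. Suppose $\mathbb P(F(n,D))\ge1/4$.

The last $a$ links of a chain contain at least $am_0$ distinct integer points, with times in $[0,2D)$. Each of them is the end of an $(n-a)$-chain of duration at most $D$. By translation invariance, a given integer point ends such a chain with probability at least $am_0/(8D)$.

The same bound holds for starting such a chain, and the two events are independent. Thus
$$\mathbb P\big(F(2n-2a,\,2D)\big)\ge\Big(\frac{nm_0}{8JD}\Big)^2.\tag{9}$$

Define $D_k=2^kD_0$ and $n_{k+1}=2n_k-2\lceil n_k/J\rceil$. For $k\le J$,
$$n_k/2^k\ge12(1-1/J)^J-2\ge1,$$
and hence $n_km_0/D_k\ge\delta^5$. Since $1/J\ge\delta$, the right side of (9) is at least $\delta^{25}$ at every step.

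We can therefore alternate amplification and doubling. The $J+1$ increments (8) sum to at most $\eta/2$ if $c$ is small. At $\theta+\eta$ we obtain $\mathbb P(F(n_k,D_k))\ge1/4$ for all $k\le J$.

On $F(n_k,D_k)$, integer points in different links are connected. This gives at least $(\delta^5D_k)^2/4$ connected pairs in $[0,2D_k)$, with time differences at most $D_k$. Taking expectations,
$$\sum_{i=1}^{D_k}\pi_i(v,v)\ge\delta^{10}D_k/32.$$
Finally, use $\pi_t(v,v)\ge e^{-1}\pi_{\lfloor t\rfloor}(v,v)$ and take the largest $D_k\le D-1$. ∎

### 3.7 Cooperation of many long-lived regions

Disjoint regions that reinfect one another have a much longer joint lifetime, an idea used in [8,9]. In the version below, the infection may enter each region at a random site. This avoids losing powers of the volume.

**Lemma 5.** *Fix $\theta$, let $u$ be sufficiently large, and let $\delta\le1/u$. Let $\Lambda_1,\dots,\Lambda_M$ be vertex-disjoint subgraphs of $G$, with sets of sites $H_i\subset\Lambda_i$. Suppose that there are sites $x,y$ and times $t\ge1$ and $D$ such that:*

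*(a) for each $i$, with probability at least $\delta$, some path from $(x,0)$ to $(y,t)$ visits $H_i$;*

*(b) each $v\in H_i$ satisfies $\int_0^D\pi_s(v,v)\,ds\ge\delta D$, with paths confined to $\Lambda_i$;*

*(c) $M\ge\delta^{-12}$ and $D\ge t\delta^{-12}$.*

*Then the initially full process on $G$ survives until time $e^{u+1}$ with probability at least $1/2$.*

*Proof.* Fix $i$. Let $V$ and $V'$ be the sets of sites of $H_i$ visited during $[0,t]$ by independent processes started from $x$ and from $y$. Split the path in (a) at a visit to $H_i$. The inequality of [15] and time reversal give
$$\mathbb P(V\cap V'\ne\emptyset)\ge\delta.$$

Run the first process in $G$ for time $t$. Then restrict it to $\Lambda_i$, run it for a further time $s$, and call the result $X_s$. Define $Y_s$ from the second process in the same way.

For a fixed set $W\subset H_i$, stop the first process at its first visit to $W$ and apply (b). Since $t/D\le\delta/2$,
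$$\frac1D\int_0^D\mathbb P(X_s\cap W\ne\emptyset)\,ds\ge\frac\delta2\,\mathbb P(V\cap W\ne\emptyset).$$
Use this with $W=V'$. Then use its analog for $Y$ with $W=X_s\cap H_i$. It follows that $\mathbb P(X_s\cap Y_{s'}\ne\emptyset)$ has average at least $\delta^3/4$ over $s,s'\in[0,D]$.

Put $h(A)=\mathbb P(y\in\xi_t^A)$. By duality, the last probability equals $\mathbb E\,h(X_{s+s'})$. For a configuration $A$, let $A^i_s$ be the process on $\Lambda_i$ started from $A\cap\Lambda_i$, and define
$$\Gamma_i=\frac1{2D}\int_0^{2D}h(A_s^i)\,ds,\qquad f_i(A)=\mathbb E\,\Gamma_i.$$
With $\gamma=\delta^3/16$, we have shown that $\mathbb E f_i(\xi_t^x)\ge2\gamma$.

Call $A$ *loaded* if $f_i(A)\ge\gamma$ for at least $\gamma M/2$ indices $i$. Since $0\le f_i\le1$, the configuration $\xi_t^x$ is loaded with probability at least $\gamma/2$. Being loaded is an increasing property, so the full configuration is loaded. The empty one is not.

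From any $A$, the process can infect $y$ at time $t$, then $x$ at time $2t$, and be loaded at time $3t$. This has probability at least
$$h(A)\,\delta\gamma/2.\tag{10}$$

Now start from a loaded $A$. The $\Gamma_i$ are independent. Hence some $\Gamma_i$ is at least $\gamma/2$, except with probability $e^{-\gamma^2M/4}$. In that case $h(\xi_s^A)\ge\gamma/4$ on a set of times of measure at least $\gamma D/2$.

Make a trial at the first time when $h(\xi_s^A)\ge\gamma/4$. Wait $3t$, and declare success if the configuration is then loaded. Otherwise repeat. In the case just described, at least $\gamma D/(6t)$ trials are available. By (10) and the strong Markov property, each succeeds with conditional probability at least $\delta\gamma^2/8$.

The probability of never being loaded again after a trial is therefore at most
$$e^{-\gamma^2M/4}+e^{-\delta\gamma^3D/(48t)}\le2e^{-2u},$$
by (c). Each successful cycle takes time at least $1$. A union bound over $\lceil e^{u+1}\rceil$ cycles completes the proof. ∎

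### 3.8 Choice of the length scale: proof of Theorem 2

To apply Lemma 5, the regions must live longer than the time needed to travel across all of them. We find a scale at which this fails only slightly. Lemma 4 then makes up the difference.

Let $c_1$ be a small constant, fixed below, and set
$$\varepsilon=\frac{c_1\eta}{(\ln u)^2},\qquad J=\Big\lceil\frac{2\ln u}{\varepsilon}\Big\rceil,\qquad A=12\cdot176,\qquad M=\lceil u^A\rceil.$$
For $0\le j\le J$, put
$$\theta_j=\frac{(j+1)\eta}{2(J+1)},\qquad r_j=L\,u^{-4-j(A+5)}.$$
If $C_0$ is large in terms of $c_1$, then $r_J\ge\sqrt L$ and $J\le u$. Also $L\le e^u+1$ and $\eta\ge1/u$.

The increments of $\theta_j$ are at least $u^{-2}/4$. So Lemma 2 applies across each increment with $k=(2d+5)u$ and $K=u^4/4$. It reduces distances by at most a factor $u^4$ and returns a probability of at least $u^{-8}$.

*The scale.* Let $T_j$ be the smallest $t$ such that $\pi_t^{\theta_j}(x,y)\ge u^{-8}$ for some sites with $|x-y|\ge r_j$. The $T_j$ are nonincreasing in $j$, and Lemma 2 gives $T_0\le e^{2u}$.

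The probability of traveling a distance $r$ in time $t$ is at most $(Ct)^r/r!$. Hence $T_J\ge c\sqrt L\ge L^{1/3}$. Since $2u(1-\varepsilon)^J<1$, some $j<J$ must satisfy
$$T_{j+1}\ge T_j^{1-\varepsilon}.\tag{11}$$
Fix this $j$. Write $t=T_j$, and let $x,y$ be a pair attaining it.

*The regions.* Put $w=\lfloor r_j/(M+2)\rfloor$. For $1\le i\le M$, let $\Lambda_i$ be the part of $G$ in the shell $iw<|z-x|\le(i+1)w$. Let $H_i$ consist of the sites $v\in\Lambda_i$ such that, with paths confined to $\Lambda_i$,
$$\pi_s^{\theta_{j+1}}(v,v)\ge u^{-16}\quad\text{for some }s\in[2t^{1-\varepsilon},2t].$$

We claim that at $\theta_j$ a path from $(x,0)$ to $(y,t)$ avoiding $H_i$ exists with probability at most $u^{-8}/2$.

Suppose not. Every such path crosses the shell inside $\Lambda_i\setminus H_i$. Sum over the arrows by which it enters and leaves, whose pairs have total intensity at most $C|G|^2t^2$. This gives sites $z,z'$ with $|z-z'|\ge w-1$ and a time $t'\le t$ such that
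$$\pi_{t'}^{\theta_j}(z,z')\ge e^{-(2d+5)u}\quad\text{in }\Lambda_i\setminus H_i.$$

Apply Lemma 2 in that graph. It yields sites $v,v'\notin H_i$ and a time $s\le t$ with
$$|v-v'|\ge(w-1)/u^4\ge r_{j+1},\qquad\pi_s^{\theta_{j+1}}(v,v')\ge u^{-8}.$$
By (11), $s\ge t^{1-\varepsilon}$. By symmetry, $\pi_{2s}^{\theta_{j+1}}(v,v)\ge u^{-16}$ in $\Lambda_i$. Thus $v\in H_i$, a contradiction.

So a path visiting $H_i$ exists with probability at least $u^{-8}/2$. By monotonicity this remains true at $\theta=\eta$, which gives (a) of Lemma 5 with $\delta=u^{-176}$.

*The lifetimes.* Apply Lemma 4 in $\Lambda_i$ to each $v\in H_i$, with $\delta=u^{-16}$ and increment $\eta/2$. We have $\ln s\ge\frac12\ln t$ and $\ln\ln s\le2\ln u$. For small $c_1$ this gives $g\ge3\varepsilon\ln t$, and so $se^g\ge t^{1+2\varepsilon}$.

Take $D=t^{1+\varepsilon}$. For large $u$,
$$D/t\ge L^{\varepsilon/3}\ge\exp\big[c_1C_0(\ln u)^2/3\big]\ge u^A.$$
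Thus $D$ lies in the range allowed by Lemma 4 for every $v\in H_i$. Conditions (b) and (c) of Lemma 5 hold at $\theta=\eta$ with $\delta=u^{-176}$, and Theorem 2 follows. ∎

### 3.9 Failure of power-law decay: proof of Theorem 1

Use Theorem 2 with $\lambda=\lambda_*$ and $u=\ln t$. Define $\eta$ by $\lambda_*e^{2\eta}=\lambda_*+\Delta$, so that $c\Delta\le\eta\le1$. The hypothesis in (i) puts $\eta$ in the allowed range. Let $L$ be as in Theorem 2.

By (5), with probability at least $L^{-\kappa}$ the diluted box of radius $L$ has $\phi_L(0)\ge1/2$ at $\lambda_*$. We claim that at birth rate $\lambda_*+\Delta$ such a box, initially full, survives until time $e^u$ with probability at least $1/2$.

If this already holds at $\lambda_*$, monotonicity proves the claim. Otherwise, survival at $\lambda_*$ until time $ke^u$ has probability at most $2^{-k}$. Times beyond $e^{2u}$ then contribute less than $1/4$ to $\phi_L(0)$.

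Hence some boundary site $z$ and some time $s\le e^{2u}$ satisfy $\pi_s^0(0,z)\ge e^{-(d+2)u}$. Theorem 2 applies. Undoing the slowdown by $e^\eta\le e$ proves the claim.

A surviving box contains at least one particle. By monotonicity and translation invariance of the disorder average,
$$\rho(t)\ge\tfrac12L^{-\kappa}(2L+1)^{-d},$$
which is (3).

For (ii), choose $u$ so that $L=\lfloor n^{1/\kappa}\rfloor$. Then $\ln u\ge c(\Delta\ln n)^{1/4}$. The lattice contains at least $c(n/L)^d$ disjoint boxes. They survive independently, each with probability at least $1/(2n)$. Since $d(1-1/\kappa)>1$, at least one survives with probability tending to $1$. ∎

## 4. Discussion

Table 1 compares the result with earlier work on the square lattice.

| Birth rate | Decay of the density | Status | Ref. |
|---|---|---|---|
| $\lambda=\lambda_*$ | power of $\ln t$ | simulation | [4,5] |
| $\lambda>\lambda_*$ | $\rho\sim(\ln t)^{-5/91}$ | scaling argument | [7] |
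| $\lambda\gtrsim6.60$ | $(\ln t)^{-C}\le\rho\le(\ln t)^{-c}$ | proof | from [8,10] |
| all $\lambda>\lambda_*$ | $e^{-C(\ln\ln t)^4/\Delta}\le\rho\le(\ln t)^{-c}$ | proof | this work |

*Table 1. Long-time behavior at $p=1/2$.*

Our conclusions are as follows.

1. At $p=p_c$ and every $\lambda>\lambda_*$, the density decays more slowly than any power of $t$. It even decays more slowly than $\exp[-(\ln t)^a]$ for any $a>0$. Lifetimes exceed every power of the system size. No interval of conventional scaling separates the multicritical point from line (b).

2. The bound is uniform close to the multicritical point. It gives $\rho(t)=t^{-o(1)}$ even if $\Delta$ shrinks with time as $(\ln t)^{-a}$, for any $0<a<1$.

3. The same lower bound holds for the density at the origin, conditioned on its cluster reaching any prescribed distance. This follows from the Harris inequality. That density is the analog of the density on the maximal cluster measured in [4].

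4. The proof covers all $d\ge2$, including the three-dimensional model simulated in [5].

Two limitations should be stated. First, the method needs $\Delta>0$. It does not prove activated scaling exactly at $\lambda_*$, and it gives no values for the multicritical exponents.

Second, in two dimensions (1) and (3) place $\ln(1/\rho)$ between the first and the fourth power of $\ln\ln t$, whereas activated scaling predicts the first power. Two of the extra powers come from Lemma 4, and one from the change of length scale in Section 3.8. Removing them, and then establishing the exponent $5/91$ on the whole line, remains open.
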